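# A Vitali-type theorem for convergence in capacity of plurisubharmonic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Trao and Thuy characterized convergence in capacity in the class $\mathcal N^a(\Omega,f)$ for sequences with a common minorant of finite weighted Monge–Ampère mass. We extend their theorem to the full class $\mathcal N(\Omega,f)$, with no minorant and with arbitrary, varying masses on pluripolar sets. Convergence of a single integral is equivalent to convergence in capacity together with a non-concentration condition. The proof rests on an explicit capacity–energy inequality. A second, local criterion needs no finiteness assumption on the masses and yields a stability theorem for measures charging pluripolar sets.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded hyperconvex domain, and let $\mathcal E_0\subset\mathcal F\subset\mathcal N\subset\mathcal E$ be Cegrell's classes of nonpositive plurisubharmonic (psh) functions on $\Omega$ [C04, C08]. For $u\in\mathcal E$ write
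$$M(u)=(dd^cu)^n,\qquad M_s(u)=1_{\{u=-\infty\}}M(u),\qquad M_r(u)=M(u)-M_s(u),$$
normalized so that $M(\log|z|)=\delta_0$.

For $f\in\mathcal E$, the class $\mathcal N(f)$ consists of the psh functions $u$ with $f+\psi\le u\le f$ for some $\psi\in\mathcal N$. If $\psi$ can be chosen with $M_s(\psi)=0$, we write $u\in\mathcal N^a(f)$.

The Bedford–Taylor capacity is
$$\operatorname{Cap}(A)=\sup\Big\{\int_AM(\phi):\ \phi\text{ psh},\ -1\le\phi\le0\Big\}.$$
We say that $u_j\to u$ *in capacity* if $\operatorname{Cap}(K\cap\{|u_j-u|>\delta\})\to0$ for all compact $K\subset\Omega$ and all $\delta>0$. Weak convergence of measures is tested on $C_c(\Omega)$.

Fix $\rho\in\mathcal E_0$ with $\rho\not\equiv0$. For $a>0$ put
$$u^{[a]}=\max(u,a\rho),\qquad E_a(u)=\int_\Omega-\max\Big(\frac ua,\rho\Big)M(u),\qquad E_\infty(u)=\int_\Omega-\rho\,M_s(u).$$
The quantity $E_a(u)$ is nonincreasing in $a$, while $aE_a(u)$ is nondecreasing. If $E_1(u)<\infty$, then $E_a(u)\searrow E_\infty(u)$ as $a\to\infty$.

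For a sequence $u_j\to u$ in $L^1_{\rm loc}$ we always write $v_j=(\sup_{k\ge j}u_k)^*$. Consider the following conditions.

- **(a)** $u_j\to u$ in capacity.
- **(b)** $E_a(u_j)\to E_a(u)$ for every $a>0$.
- **(c)** $D_j(a):=\int_\Omega\big[\max(v_j/a,\rho)-\max(u_j/a,\rho)\big]M(u_j)\to0$ for every $a>0$.

### Known results

Xing [X96] proved that $M$ is continuous under convergence in capacity of uniformly bounded functions. Cegrell [C12] and Hiep [H] extended this to sequences with a common minorant in $\mathcal E$. Xing [X08] obtained converse statements in $\mathcal F^a$. The most general characterization with given boundary values that I know is the following.

> **Theorem (Hong–Trao–Thuy [HTT]).** Let $f\in\mathcal E$, and let $w\in\mathcal N^a(f)$ satisfy $\int_\Omega-\rho\,M(w)<\infty$. If $u_j,u\in\mathcal N^a(f)$ are all $\ge w$ and $u_j\to u$ a.e., then (a), (b) and (c) are equivalent.

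This theorem has three restrictions. There is a common minorant, its weighted mass is finite, and all the functions have the same pluripolar part $M_s(f)$.

Khue and Hiep [KH, Theorem 3.5] gave a sufficient condition for (a) that allows pluripolar mass. It assumes $u_j\le u$ in $\mathcal F$, bounded total masses, and local convergence of $M(u_j)$ to $M(u)$ in total variation. On compact manifolds, related criteria are known for bounded, finite-energy or full-mass potentials [BBGZ, DiH, KN], whose measures do not charge pluripolar sets. The recent papers [ACLR, DoH] remove mass hypotheses from comparison and uniqueness theorems in $\mathcal N(f)$. Those theorems concern pairs of functions rather than sequences.

### New results

Define
$$H(u)=\int_\Omega\frac{|u||\rho|}{|u|+|\rho|}\,M(u),$$
where the weight equals $|\rho|$ on $\{u=-\infty\}$. We add three conditions.

- **(b′)** $E_a(u_j)\to E_a(u)$ for all $a$ in some unbounded set.
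- **(b″)** $H(u_j)\to H(u)$.
- **(S)** $\displaystyle\lim_{a\to\infty}\limsup_{j\to\infty}E_a(u_j)\le E_\infty(u)$.

Condition (S) says that no excess weighted mass concentrates where $u_j/\rho$ is large. It plays the role of uniform integrability in Vitali's theorem.

**Theorem 1.** *Let $f\in\mathcal E$ and $u_j,u\in\mathcal N(f)$. Assume only that $u_j\to u$ in $L^1_{\rm loc}$ and $E_1(u)<\infty$.*

1. *We have*
$$\text{(b)}\iff\text{(b′)}\iff\text{(b″)}\iff\big[\text{(a) and (S)}\big]\iff\big[\text{(c) and (S)}\big].$$
2. *Suppose that $u_j\ge w$ for all $j$, where $w\in\mathcal N(f)$ and $E_1(w)<\infty$. Then (a) $\iff$ (b). If also $M_s(w)=M_s(u)$, as happens when $w\in\mathcal N^a(f)$, then (S) holds automatically.*
3. *If $\rho$ is strictly psh, then (b) also implies that $M(u_j)\to M(u)$ weakly.*

The theorem of [HTT] follows from parts 1 and 2, since $E_1(w)\le\int-\rho\,M(w)$. The implication (b) $\Rightarrow$ (a) has the following quantitative form.

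**Theorem 2.** *Let $f\in\mathcal E$, and let $u\le v$ belong to $\mathcal N(f)$. For all $a,\delta>0$,*
$$E_a(v)+\frac{\delta^{n+1}}{(n+1)!\,a}\operatorname{Cap}\big(\{v^{[a]}-u^{[a]}>\delta\}\big)\le E_a(u).$$

The next theorem needs no finiteness assumption. It uses the following boundary condition.

- **(∂)** There are $\psi_k\in\mathcal E$ with $\psi_k\to0$ in $L^1_{\rm loc}$, and compact sets $K_k\subset\Omega$, such that for each $k$ we have $u_j\ge u+\psi_k$ on $\Omega\setminus K_k$ for all large $j$.

Put $B_j(\delta,t)=\{u_j\le\max(u-\delta,-t)\}$.

**Theorem 3.** *Let $u_j,u\in\mathcal E$ satisfy (∂), with $u_j\to u$ in $L^1_{\rm loc}$. The following are equivalent.*

- *(i) $u_j\to u$ in capacity and $M(u_j)\to M(u)$ weakly.*
- *(ii) $M(u_j)\to M(u)$ and $e^{u_j}M(u_j)\to e^uM(u)$ weakly.*
- *(iii) For all $\delta>0$ and $0\le\chi\in C_c(\Omega)$,*
$$\lim_{t\to\infty}\limsup_{j\to\infty}\int_{B_j(\delta,t)}\chi\,M(u_j)\le\int\chi\,M_s(u).$$

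**Corollary 4.** *Let $f\in\mathcal E$ and $w\in\mathcal N(f)$, with no assumption on the mass of $w$. Let $u_j$ be psh with $w\le u_j\le f$.*

1. *If $u_j\to u$ in $L^1_{\rm loc}$, then (a) $\iff$ (ii) $\iff$ (iii). If $w\in\mathcal N^a(f)$, these are also equivalent to the following local form of (c):*
$$\int_{K\cap\{-t<u_j\le u-\delta\}}M(u_j)\to0\quad\text{for all compact }K\subset\Omega\text{ and all }t,\delta>0.\tag{1.1}$$

*Assume in addition that $M_r(u_j)\le\lambda$ for a fixed Radon measure $\lambda$ vanishing on pluripolar sets.*

2. *If $u_j\to u$ in $L^1_{\rm loc}$, then $u_j\to u$ in capacity if and only if $M_s(u_j)\to M_s(u)$ weakly.*
3. *If $w,u_0\in\mathcal N^a(f)$ and $M(u_j)\to M(u_0)$ weakly, then $u_j\to u_0$ in capacity.*

Part 3 removes the mass hypothesis from the stability assertion of [HTT, Proposition 4.2], which generalizes the Cegrell–Kołodziej theorem [CK]. Part 2 covers varying pluripolar parts.

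Section 6 shows that (S) cannot be omitted from either bracket in Theorem 1, that a bounded set of parameters does not suffice in (b′), and that (∂) cannot be omitted from Theorem 3.

## 2. Tools

We use the following known facts.

**(F1)** [C04, C08] The class $\mathcal E$ is a convex cone containing the bounded nonpositive psh functions. It contains every nonpositive psh majorant of each of its elements. The operator $M$ is local and superadditive. If $p$ is psh and $a\rho\le p\le0$, then $p\in\mathcal E_0$ and $\int M(p)\le a^n\int M(\rho)$.

If $p,q\in\mathcal E$ agree outside a compact set $K$, and $\chi\in C_c(\Omega)$ equals $1$ near $K$, then $\int\chi M(p)=\int\chi M(q)$. This follows from Stokes' theorem and truncation.

By the definition of $\mathcal N$, for each $\psi\in\mathcal N$ there are psh functions $\psi_k$ such that
$$\psi\le\psi_k\le0,\qquad \psi_k=\psi\text{ outside a compact set},\qquad\psi_k\nearrow0\text{ outside a pluripolar set}.\tag{2.1}$$

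**(F2)** [BT, GZ] Monotone convergence of psh functions implies convergence in capacity. If $u_j\to u$ in $L^1_{\rm loc}$, then $v_j\searrow u$. For $K\Subset U\Subset\Omega$ with $U$ open, and psh $p\le0$, the Chern–Levine–Nirenberg inequality gives
$$\operatorname{Cap}(K\cap\{p\le-t\})\le C_{K,U}\|p\|_{L^1(U)}/t.$$

**(F3)** [KH, Theorem 4.1] If $p\in\mathcal E$ and $q\le0$ is psh, then $M(\max(p,q))=M(p)$ on $\{p>q\}$. In particular $1_{\{p>-t\}}M(p)\le t^n\operatorname{Cap}$.

**(F4)** [X96; GZ, Theorem 4.26] Suppose that uniformly bounded psh functions $p_j$ converge in capacity to a psh function $p$. Suppose that locally uniformly bounded quasi-continuous functions $F_j$ converge in capacity to a quasi-continuous function $F$. Then $F_jM(p_j)\to FM(p)$ weakly.

We mostly use the following consequence. Let $\Phi(z,x)$ be a continuous function of $(z,\rho(z),x)$ which vanishes for $x\le-t$. If $p_j,p\in\mathcal E$ and $p_j\to p$ in capacity, then
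$$\Phi(\cdot,p_j)M(p_j)\to\Phi(\cdot,p)M(p)\quad\text{weakly}.\tag{2.2}$$
Indeed, by (F3) we may replace $p_j$ and $p$ by $\max(p_j,-t)$ and $\max(p,-t)$. No minorant is needed.

**(F5)** (Hiep [H], extending [C12].) Let $p_j,q_j\ge w$, all in $\mathcal E$, and suppose that $|p_j-q_j|\to0$ in capacity. Then $\varphi\,[M(p_j)-M(q_j)]\to0$ weakly for every bounded psh function $\varphi$. In particular, $M$ is continuous along monotone sequences in $\mathcal E$.

**(F6)** [KH, Proposition 3.1(b) and Lemma 3.2], building on [Bł, X96]. Let $\phi$ be psh with $-1\le\phi\le0$, and put $T=(dd^c\phi)^{n-1}$. If $p\le q$ in $\mathcal E$ agree outside a compact set and $\varphi\in\mathcal E_0$, then
$$\frac1{n!}\int(q-p)^n\,dd^c\varphi\wedge T+\int-\varphi\,M(q)\le\int-\varphi\,M(p).\tag{2.3}$$
If $p\le q$ belong to $\mathcal E_0$, then
$$\int(q-p)^{n+1}M(\phi)\le(n+1)\int(q-p)^n\,dd^cp\wedge T.\tag{2.4}$$

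**(F7)** [ACCH, Lemmas 4.1 and 4.12] If $p\le q$ in $\mathcal E$, then $M_s(q)\le M_s(p)$. If $p\in\mathcal N^a(f)$, then $M_s(p)=M_s(f)$.

## 3. Proof of Theorem 2

We first recall why *(2.3) holds for all $p\le q$ in $\mathcal N(f)$*; compare [ACCH, Lemma 3.5].

Choose $\psi\in\mathcal N$ with $p\ge f+\psi\ge q+\psi$, and take $\psi_k$ as in (2.1). The function $q_k=\max(p,q+\psi_k)$ equals $p$ outside a compact set, so (2.3) applies to the pair $p\le q_k$. Moreover, $q_k\nearrow q$ outside a pluripolar set. The first term in (2.3) therefore converges by monotone convergence. Since $M(q_k)\to M(q)$ weakly and $-\varphi\ge0$ is lower semicontinuous,
$$\int-\varphi M(q)\le\liminf_k\int-\varphi M(q_k).$$
This proves the extension. In particular,
$$\int-\varphi\,M(q)\le\int-\varphi\,M(p)\qquad\text{for }p\le q\text{ in }\mathcal N(f)\text{ and }\varphi\in\mathcal E_0.\tag{3.1}$$

Now let $u\le v$ belong to $\mathcal N(f)$. We use the truncation $u^{[a]}$ of the smaller function as the weight in (2.3). Since $0\le v^{[a]}-u^{[a]}\le v-u$, inequality (2.4) gives
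$$\frac1{(n+1)!}\int(v^{[a]}-u^{[a]})^{n+1}M(\phi)\le\frac1{n!}\int(v-u)^n\,dd^cu^{[a]}\wedge T.$$
Also $aE_a(v)=\int-v^{[a]}M(v)\le\int-u^{[a]}M(v)$. Add these two inequalities and apply (2.3) with $\varphi=u^{[a]}$ to obtain
$$\frac1{(n+1)!}\int(v^{[a]}-u^{[a]})^{n+1}M(\phi)+aE_a(v)\le aE_a(u).$$
Chebyshev's inequality and the supremum over $\phi$ give the theorem. ∎

## 4. Proof of Theorem 1

Throughout this section the hypotheses of Theorem 1 hold. Note that $v_j\in\mathcal N(f)$, since $u_j\le v_j\le f$.

**Lemma 4.1.** *For each $a>0$ we have $E_a(v_j)\nearrow E_a(u)$, and*
$$0\le D_j(a)\le G_j(a):=E_a(u_j)-E_a(v_j).$$
*In particular, $\liminf_jE_a(u_j)\ge E_a(u)$.*

*Proof.* By Theorem 2, $E_a(v_j)$ is nondecreasing in $j$ and is at most $E_a(u)$. For $j\ge k$ we have $aE_a(v_j)\ge\int-v_k^{[a]}M(v_j)$. Weak convergence and lower semicontinuity give
$$\lim_jaE_a(v_j)\ge\int-v_k^{[a]}M(u).$$
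Letting $k\to\infty$ proves the first assertion. By (3.1),
$$E_a(u_j)=D_j(a)+\frac1a\int-v_j^{[a]}M(u_j)\ge D_j(a)+E_a(v_j).\qquad∎$$

For fixed $0<a<b$ put
$$\Phi(z,x)=\max(x/b,\rho(z))-\max(x/a,\rho(z)),\qquad\Delta(p)=\int\Phi(\cdot,p)M(p).$$
Then $0\le\Phi\le-\rho$, and $\Phi(z,x)=0$ for $x\le b\rho(z)$. Hence, for every $p\in\mathcal E$, (F3) and (F1) give
$$E_a(p)=E_b(p)+\Delta(p),\qquad\Delta(p)=\Delta(p^{[b]})<\infty.\tag{4.1}$$

**Lemma 4.2.** *Each of (a) and (c) implies $\limsup_j\Delta(u_j)\le\Delta(u)$.*

*Proof.* We first show that $\Delta(p_j)\to\Delta(p)$ whenever $p_j,p\in\mathcal E$ and $p_j\to p$ in capacity. The measures $\Phi(\cdot,p_j)M(p_j)$ converge weakly by (2.2). They lose no mass at the boundary, because $\{\rho\le-\varepsilon\}\Subset\Omega$ and
$$\int_{\{\rho>-\varepsilon\}}\Phi(\cdot,p_j)M(p_j)\le\varepsilon\int M(p_j^{[b]})\le\varepsilon b^n\int M(\rho).$$
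This proves the claim and settles the case (a).

Now assume (c). For large $j$ set
$$\delta_j=\sqrt{D_j(b)}+1/j,\qquad Z_j=\{v_j^{[b]}-u_j^{[b]}\ge\delta_j\}.$$
Then $\int_{Z_j}M(u_j)\le bD_j(b)/\delta_j\to0$. Put
$$p_j=\max(u_j,\ b\rho,\ v_j^{[b]}-\delta_j).$$
Since $v_j^{[b]}-\delta_j\le p_j\le v_j^{[b]}$, we have $p_j\to u^{[b]}$ in capacity.

On $\{u_j>b\rho\}\setminus Z_j$ we have $u_j>\max(b\rho,v_j^{[b]}-\delta_j)$. On this set, therefore, $p_j=u_j$, and $M(p_j)=M(u_j)$ by (F3). It follows that
$$\Delta(u_j)\le\Delta(p_j)+\|\rho\|_\infty\int_{Z_j}M(u_j).$$
The right side tends to $\Delta(u^{[b]})=\Delta(u)$. ∎

### Part 1

*Either (a) or (c), together with (S), implies (b).* By (4.1) and Lemma 4.2, for $a<b$,
$$\limsup_jE_a(u_j)\le E_a(u)+\big[\limsup_jE_b(u_j)-E_b(u)\big].$$
Letting $b\to\infty$ and using (S) gives $\limsup_jE_a(u_j)\le E_a(u)$. Lemma 4.1 gives the matching lower bound.

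*(b) implies (c), (b′) and (b″).* Under (b) we have $G_j(a)\to0$, so (c) follows from Lemma 4.1. Condition (b′) is immediate.

For (b″), consider the probability measure $dm=2a(1+a)^{-3}da$ on $(0,\infty)$. For $x\ge0$, $y>0$ and $s=x/y$,
$$\int\min(x/a,y)\,dm(a)=\frac{ys^2}{(1+s)^2}+\frac{x}{(1+s)^2}=\frac{xy}{x+y}.$$
Hence $H(p)=\int E_a(p)\,dm(a)$. We have $E_a(u_j)\le\max(1,1/a)E_1(u_j)$, and $\max(1,1/a)$ is $m$-integrable. Dominated convergence gives (b″).

*Each of (b′) and (b″) implies (a) and (S).* In both cases, for every $A>0$ there is a probability measure $m_A$ on some interval $[A,B]$ such that
$$\int G_j\,dm_A\to0.\tag{4.2}$$
Under (b′), take a Dirac mass. Under (b″), Lemma 4.1 and monotone convergence give $H(v_j)\nearrow H(u)<\infty$. Thus $\int G_j\,dm=H(u_j)-H(v_j)\to0$, and we take the normalized restriction of $m$ to $[A,A+1]$.

For $a\in[A,B]$ we have $E_B(u_j)\le E_a(u_j)\le E_A(u)+G_j(a)$. By (4.2), $\limsup_jE_B(u_j)\le E_A(u)$. Letting $A\to\infty$ proves (S).

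Let $K\subset\Omega$ be compact, and choose $c>0$ with $\rho\le-c$ on $K$. On $K\cap\{u_j>-cA\}$ we have $u_j^{[a]}=u_j$ and $v_j^{[a]}=v_j$ for all $a\ge A$. By (F2) and Theorem 2,
$$\operatorname{Cap}(K\cap\{v_j>u_j+\delta\})\le\frac CA+\frac{(n+1)!\,B}{\delta^{n+1}}\int G_j\,dm_A,$$
with $C$ independent of $j$ and $A$. Letting $j\to\infty$ and then $A\to\infty$ shows that $v_j-u_j\to0$ in capacity. Since $v_j\searrow u$, (a) follows.

These implications prove all the equivalences in part 1.

### Part 2

Assume (a), and put $\varphi_j=\max(u_j/a,\rho)$. Write
$$\varphi_jM(u_j)=\rho M(u_j)+(\varphi_j-\rho)M(u_j).$$
By (F5) and (2.2), these measures converge weakly to $\max(u/a,\rho)M(u)$.

To control the mass near the boundary, let $\tau_\varepsilon=\max(w/a,\rho,-\varepsilon)\in\mathcal E_0$. On $\{\rho>-\varepsilon\}$ we have $\varphi_j\ge\tau_\varepsilon$. Thus (3.1) gives
$$\int_{\{\rho>-\varepsilon\}}-\varphi_jM(u_j)\le\int-\tau_\varepsilon M(u_j)\le\int-\tau_\varepsilon M(w).$$
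The last integral tends to $0$ as $\varepsilon\to0$, because $E_a(w)<\infty$. So the total masses converge, which is (b). The converse is contained in part 1.

By Theorem 2, $E_a(u_j)\le E_a(w)$, and $E_a(w)\to E_\infty(w)$ as $a\to\infty$. Hence (S) holds if $M_s(w)=M_s(u)$. By (F7), this is the case when $w\in\mathcal N^a(f)$.

### Part 3

We perturb the weight, following an idea of Cegrell [C06]. Let $\chi\in C_c^\infty(\Omega)$. For small $|s|$, the function $\rho'=\rho+s\chi$ belongs to $\mathcal E_0$. Its associated energy is
$$E_1'(p)=E_1(p)-s\int\chi M(p)+\int R(\cdot,p)M(p),$$
where $R(\cdot,x)=\max(x,\rho)-\max(x,\rho')+s\chi$.

The function $R$ vanishes off $\operatorname{supp}\chi$, and also for all sufficiently negative $x$. Under (b), condition (a) holds, so along $p=u_j$ the last term converges by (2.2). The first term converges by (b). Lemma 4.1, applied with $\rho'$, now gives
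$$\liminf_j\Big(-s\int\chi M(u_j)\Big)\ge-s\int\chi M(u).$$
Using both signs of $s$ finishes the proof. ∎

## 5. Proofs of Theorem 3 and Corollary 4

We need to control the mass near the poles uniformly along a sequence. The auxiliary function in the next proof comes from Demailly's comparison argument, as used in [ACCH, Lemma 4.1]. A related global inequality is [DoH, Lemma 3.2].

**Lemma 5.1.** *Let $w\in\mathcal E$ and $0\le\chi\in C_c(\Omega)$.*

*(A) With the supremum taken over psh functions $q$,*
$$\lim_{t\to\infty}\ \sup_{w\le q\le0}\int_{\{q\le-t\}}\chi M(q)\le\int\chi M_s(w).$$

*(B) If $w\le p_j\le0$ are psh and $p_j\to u$ in $L^1_{\rm loc}$, then for every $t>0$,*
$$\liminf_j\int_{\{p_j\le-t\}}\chi M(p_j)\ge\int\chi M_s(u).$$

*Proof.* Fix $0<\varepsilon<1$. For psh functions $w\le p\le q\le0$ and $s>0$, put
$$r=\max(p,(1-\varepsilon)q-s).$$
Let $\eta(s)$ be the supremum of $\big|\int\chi M(r)-\int\chi M(p)\big|$ over all such $p,q$.

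We claim that $\eta(s)\to0$ as $s\to\infty$. Take any sequence of triples $(p_i,q_i,s_i)$ with $s_i\to\infty$. Then $r_i=p_i$ on $\{w\ge-s_i\}$, so $r_i-p_i\to0$ in capacity by (F2). Both functions are $\ge w$, so the claim follows from (F5).

On $\{p>-s\}$ we have $M(r)=M(p)$ by (F3). On the open set $\{q<-s/\varepsilon\}$ we have $r=(1-\varepsilon)q-s$, and so $M(r)=(1-\varepsilon)^nM(q)$. These two sets are disjoint. Therefore
$$(1-\varepsilon)^n\int_{\{q<-s/\varepsilon\}}\chi M(q)\le\int_{\{p\le-s\}}\chi M(p)+\eta(s).\tag{5.1}$$

For (A), take $p=w$, let $s\to\infty$, and then let $\varepsilon\to0$.

For (B), let $q_j=(\sup_{k\ge j}p_k)^*$, so that $q_j\searrow u$. For $s\ge t$ and $j\ge k$, inequality (5.1) gives
$$\int_{\{p_j\le-t\}}\chi M(p_j)\ge(1-\varepsilon)^n\int_{\{q_k<-s/\varepsilon\}}\chi M(q_j)-\eta(s).$$
We have $M(q_j)\to M(u)$ weakly. The sets $\{q_k<-s/\varepsilon\}$ are open and increase to a set containing $\{u=-\infty\}$. Let successively $j\to\infty$, $k\to\infty$, $s\to\infty$ and $\varepsilon\to0$. ∎

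### Proof of Theorem 3

**(i) ⇒ (ii).** By (2.2), $(e^{u_j}-e^{-t})_+M(u_j)\to(e^u-e^{-t})_+M(u)$ weakly. The left side differs from $e^{u_j}M(u_j)$ by at most $e^{-t}M(u_j)$. The measures $M(u_j)$ have locally uniformly bounded mass, so we may let $t\to\infty$.

**(ii) ⇒ (iii).** Let $g>u$ be continuous. By Hartogs' lemma, $u_j\le g$ on $\operatorname{supp}\chi$ for large $j$. On $B_j(\delta,t)\cap\{g>\delta-t\}$ we have $u_j\le g-\delta$, and hence
$$e^g-e^{u_j}\ge\kappa:=e^{-t}(e^\delta-1).$$
The set $\{g\le\delta-t\}$ is closed and contained in $\{u\le\delta-t\}$. So (ii) gives
$$\limsup_j\int_{B_j(\delta,t)}\chi M(u_j)\le\int_{\{u\le\delta-t\}}\chi M(u)+\frac1\kappa\int\chi(e^g-e^u)M(u).$$
Let $g\searrow u$, and then let $t\to\infty$.

**(iii) ⇒ (i).** Fix $\delta>0$ and $k$. Put
$$h=u+\psi_k-2\delta\in\mathcal E,\qquad A_j=\{u_j<h\}.$$
For large $j$, condition (∂) gives $A_j\subset K_k$. We first show that $\operatorname{Cap}(A_j)\to0$.

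Choose psh functions $\phi_j$ with $-1\le\phi_j\le0$ and $\int_{A_j}M(\phi_j)\ge\operatorname{Cap}(A_j)-1/j$. Set
$$h_j=u+\psi_k-\delta+\delta\phi_j,\qquad p_j=\max(u_j,h_j).$$
Then $h\le h_j\le u-\delta$, and $p_j=u_j$ outside $K_k$. Also $p_j\ge h$. Finally, $p_j\to u$ in $L^1_{\rm loc}$, since $u_j\le p_j\le\max(u_j,u)$.

The three sets
$$\Omega\setminus B_j(\delta,t),\qquad A_j\cap\{h>-t\},\qquad\{p_j\le-t\}$$
are pairwise disjoint. On the first, $u_j>h_j$, so $M(p_j)=M(u_j)$ by (F3). On the second, $h_j>u_j$, so $M(p_j)=M(h_j)\ge\delta^nM(\phi_j)$.

Take $0\le\chi\in C_c(\Omega)$ equal to $1$ near $K_k$. By (F1), $\int\chi M(p_j)=\int\chi M(u_j)$. Cancelling the contribution of the first set, we obtain
$$\delta^n\int_{A_j\cap\{h>-t\}}M(\phi_j)+\int_{\{p_j\le-t\}}\chi M(p_j)\le\int_{B_j(\delta,t)}\chi M(u_j).$$
Lemma 5.1(B) applies to $p_j$ with the minorant $h$. Hence
$$\delta^n\limsup_j\operatorname{Cap}(A_j)\le\delta^n\operatorname{Cap}(K_k\cap\{h\le-t\})+\limsup_j\int_{B_j(\delta,t)}\chi M(u_j)-\int\chi M_s(u).$$
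Letting $t\to\infty$ and using (F2) and (iii) gives $\operatorname{Cap}(A_j)\to0$.

Outside the pluripolar set $\{u=-\infty\}$ we have
$$\{|u_j-u|>3\delta\}\subset A_j\cup\{\psi_k<-\delta\}\cup\{v_j>u+3\delta\}.$$
Intersect with a compact set, let $j\to\infty$, and then let $k\to\infty$. By (F2), $u_j\to u$ in capacity.

It remains to prove that $M(u_j)\to M(u)$. Let $\theta_t$ be a continuous cutoff with values in $[0,1]$, equal to $0$ on $[-\infty,-t-1]$ and to $1$ on $[-t,0]$. For any $0\le\chi\in C_c(\Omega)$,
$$\int\chi M(u_j)\le\int\chi\,\theta_t(u_j)M(u_j)+\int_{B_j(1,t)}\chi M(u_j).$$
By (2.2) and (iii),
$$\limsup_j\int\chi M(u_j)\le\int\chi M_r(u)+\int\chi M_s(u)=\int\chi M(u).\tag{5.2}$$

For the reverse inequality, choose $\chi'\in C_c(\Omega)$ with $\chi'\ge\chi$ and $\chi'$ constant near $K_1$. The functions $\max(u_j,u+\psi_1)$ converge to $u$ in capacity and have a common minorant in $\mathcal E$. For large $j$ they equal $u_j$ outside $K_1$. By (F1) and (F5), $\int\chi'M(u_j)\to\int\chi'M(u)$. Applying (5.2) to $\chi'-\chi$ gives $\liminf_j\int\chi M(u_j)\ge\int\chi M(u)$. ∎

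### Proof of Corollary 4

**Part 1.** For some $\psi\in\mathcal N$ we have $u_j\ge w\ge f+\psi\ge u+\psi$. So (∂) holds by (2.1). By (F5), condition (a) is equivalent to (i), and Theorem 3 applies.

By (F3), condition (a) implies (1.1). Conversely, if $w\in\mathcal N^a(f)$, then $M_s(w)=M_s(u)$. Since
$$B_j(\delta,t)=\{u_j\le-t\}\cup\{-t<u_j\le u-\delta\},$$
Lemma 5.1(A) and (1.1) imply (iii).

**Part 2.** We use Cegrell's lemma [C12, Lemma 2.1 in the arXiv version] in the following form. If $b\rho\le p_j\le0$ are psh and $p_j\to p$ in $L^1_{\rm loc}$, then $\int p_j\,d\mu\to\int p\,d\mu$ for every finite measure $\mu$ vanishing on pluripolar sets.

For compact $K$ this gives $\int_K(v_j^{[b]}-u_j^{[b]})\,d\lambda\to0$. Choosing $b$ with $b\rho\le-t$ on $K$, we deduce (1.1). Moreover,
$$\sup_j\int_{K\cap\{u_j\le-t\}}M_r(u_j)\le\lambda(K\cap\{w\le-t\})\to0\quad\text{as }t\to\infty.\tag{5.3}$$
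If $M_s(u_j)\to M_s(u)$, then (1.1) and (5.3) give (iii), and hence (a).

Conversely, assume (a). Then (2.2) with the cutoffs $\theta_t$, together with (5.3), gives $M_r(u_j)\to M_r(u)$. By (F5), $M(u_j)\to M(u)$. Subtracting gives $M_s(u_j)\to M_s(u)$.

**Part 3.** Every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a psh function $u$ with $w\le u\le f$. By (F7), $M_s(u_j)=M_s(f)=M_s(u)$. By part 2 this subsequence converges in capacity, so $M(u)=M(u_0)$ by (F5). It remains to show that $u=u_0$.

Let $v=\max(u,u_0)$. Then $M_s(v)=M_s(f)$. Also $M(v)\ge M_r(u)$, because a non-pluripolar measure lying below both $M(u)$ and $M(u_0)$ lies below $M(v)$ [KH, Proposition 4.3(b)]. Thus $M(v)\ge M(u)=M(u_0)$.

By [ACLR, Theorem 3.5], if $p\le q$ in $\mathcal N(f)$ and $M(p)\le M(q)$, then $p=q$. Hence $u=v=u_0$. ∎

## 6. Examples

Let $\Omega$ be the unit bidisc. Take
$$f=0,\qquad\ell=\max(\log|z_1|,\log|z_2|),\qquad\rho=\max(\ell,-\log2).$$
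Recall that if the holomorphic map $(F,G)$ has a single zero, of multiplicity $d$, then $M(\log\max(|F|,|G|))$ is $d$ times the Dirac mass at that zero.

**Example 6.1: Theorem 1 covers moving poles.** Let $c_j=1/(j+2)$ and
$$u_j=\max\Big(\log\Big|\frac{z_1-c_j}{1-c_jz_1}\Big|,\ \log|z_2|\Big).$$
Then $u_j\in\mathcal F$, $u_j\to\ell$, and $E_a(u_j)=\log2=E_a(\ell)$, so (b) holds. No subsequence has a minorant in $\mathcal E$. Indeed, by (F7) such a minorant would have mass at least $1$ at infinitely many points of a compact set.

**Example 6.2: (a) does not imply (S).** The familiar functions
$$u_j=\max(j^{-1}\log|z_1|,\ j\log|z_2|)\in\mathcal F$$
tend to $0$ in capacity, and $M(u_j)=\delta_0$. Thus $E_a(u_j)=\log2$ for every $a$, whereas $E_a(0)=0$.

**Example 6.3: (c) does not imply (a), even with a minorant in $\mathcal F$.** Put $F_j=\frac12\big(z_1^j-(z_2/2)^j\big)$ and
$$u_j=\max\big(j^{-1}\log|F_j|,\ 2\ell\big),\qquad u=\max\big(\log|z_1|,\ \log|z_2/2|,\ 2\log|z_2|\big).$$
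Then $2\ell\le u_j\le\ell$, so $u_j\in\mathcal F$ and $\int M(u_j)\le4$. Also $u_j\to u$ a.e. and in $L^1_{\rm loc}$.

Where $|z_1|\ge|z_2|$, we have $j^{-1}\log|F_j|\ge\ell-j^{-1}\log4$. Hence on $U_j=\{\ell<-j^{-1}\log4\}$,
$$u_j=j^{-1}\log\max(|F_j|,|z_2|^{2j}),\qquad M(u_j)=2\delta_0.$$
Outside $U_j$ we have $|\rho|\le j^{-1}\log4$. Since $u_j(0)=v_j(0)=-\infty$, condition (c) holds, and $E_a(u_j)\to2\log2$ for every $a$.

On the other hand, $M(u)=\delta_0+\sigma$, where $\sigma$ is the invariant probability measure on the torus $\{|z_1|=\frac14,\ |z_2|=\frac12\}$. Indeed, the three entries defining $u$ coincide on this torus, and their gradients in logarithmic coordinates span a triangle of area $\frac12$. Therefore
$$E_a(u)=\big(1+\min(1,2/a)\big)\log2.$$
So $E_a(u_j)\to E_a(u)$ exactly when $a\le2$. By Theorem 1(2), condition (a) fails.

Multiplying $u_j$ and $u$ by $R>0$ changes this range to $a\le2R$. Thus no bounded set of parameters suffices in (b′).

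**Example 6.4: (∂) is needed in Theorem 3.** Let
$$u_j=\max\Big(\frac1j\log\frac{|z_1^j-2^{-j}|}2,\ -2\Big),\qquad u=\max(\log|z_1|,-\log2).$$
Then $u_j\to u$ in $L^1_{\rm loc}$. These functions depend only on $z_1$, so their Monge–Ampère measures vanish and (ii) and (iii) hold.

Put $p_j=u_j+|z_2|^2-1$ and $p=u+|z_2|^2-1$. If $u_j\to u$ in capacity, then (F4) would give
$$0=(u_j+2)M(p_j)\to(u+2)M(p)=(2-\log2)M(p)\ne0,$$
a contradiction.
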